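\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{\large\bf Thick planar domain wall: its thin wall expansion\\ to all orders and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expansion rate $k$ of a self-gravitating planar domain wall as a power series in its thickness, or equivalently in the gravitational coupling $\epsilon$. The first term is the rate given by the Israel junction condition. For every even analytic double well with nondegenerate extrema, we prove that the series is asymptotic to the exact rate, that it diverges, and that its coefficients obey an explicit factorial law. In the $\lambda\phi^4$ theory the law is $k_n\sim-(16/\pi)e^{-19/5}(n-1)!/6^n$. The divergence is caused by the horizon of the wall. We find the error of optimal truncation, including its constant, and show that the average of the two lateral Borel sums gives the motion of the core with an exponentially smaller error.
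\end{abstract}

\section{Introduction}
A scalar field with two degenerate vacua forms a domain wall wherever it passes from one vacuum to the other. If the thickness of this layer is neglected, its gravitational field follows from the junction condition of Israel \cite{israel}. In this way Vilenkin \cite{vil} and Ipser and Sikivie \cite{ipser} found that a planar wall of tension $\sigma$ inflates at the rate $k=2\pi G\sigma$ and has a horizon at the distance $1/k$. A real wall has a thickness $w$ as well, and one would like to know how much of its dynamics can be recovered by expanding around $w=0$.

The first terms of this expansion have been studied by many authors. Widrow \cite{wid} examined the zero thickness limit of the Einstein-scalar equations. Garfinkle and Gregory \cite{gar} derived the first correction to the Israel equations and found that it slows down a planar wall. Goetz \cite{goetz} obtained an exact wall for a special potential, and Guerrero, Melfo and Pantoja \cite{rom} established its thin wall limit. Bonjour, Charmousis and Gregory (BCG) \cite{bcg} solved the planar problem to first order in the gravitational coupling and followed the solution numerically to strong coupling. They later derived the leading corrections for curved gravitating walls \cite{bcg2}. Ghassemi, Khakshournia and Mansouri \cite{gkm} glued the first order BCG solution to two vacuum regions by the method of \cite{km}. They recovered the Israel condition in the thin wall limit and showed that the core moves as a thin wall of tension $k/2\pi G$.

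Higher orders have been explored without gravity \cite{carter,meg,mat,dd}. In particular, Matteini et al.\ \cite{mat} observed numerically that the thin wall coefficients of the flat space bounce action grow factorially, and left the Borel analysis open. For the gravitating wall we know of no published result on the convergence of the expansion, on its large orders, or on its relation to the exact solution beyond all orders.

In this paper we answer these three questions for the expansion rate of the planar wall. Our strategy is that of Bender and Wu \cite{bw} for the anharmonic oscillator, whose rigorous form is due to Simon and Harrell \cite{simon,hs}: one continues the solution to complex coupling, computes its discontinuity, and applies a dispersion relation. The difficulty here is that the problem is nonlinear and has a singular boundary, the horizon, whose position is itself unknown. As in \cite{km,gkm}, we cut the spacetime at a surface outside the core. However, we place this surface at a fixed fraction of the distance to the horizon, and we keep the exponentially small field beyond it.

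The paper is arranged as follows. In section 2 we describe the wall, state the result, and estimate the exact solution. Section 3 constructs solutions at complex coupling. These are matched with the physical wall in section 4. In section 5 we deduce the large order behaviour and the evolution of the core. Section 6 contains our conclusions.

\section{The planar wall and its horizon}
We take the Lagrangian ${\cal L}=\nabla_\mu\phi\nabla^\mu\phi-(\eta/w)^2V(X)$ with $X=\phi/\eta$, put $\epsilon=8\pi G\eta^2$, and measure lengths in units of $w$. The potential is even and real analytic in a neighbourhood of $[-1,1]$, with
\be
V(0)=1,\quad V_{XX}(0)<0,\quad V_X<0\ \text{on }(0,1),\quad V(1)=V_X(1)=0,
\ee
and $V_{XX}(1)=2m^2$ with $m>0$. For a field $X(z)$ and the metric
\be
ds^2=A^2(z)\left[dt^2-e^{2kt}(dx^2+dy^2)\right]-dz^2 ,
\ee
the field equations are \cite{bcg}
\begin{gather}
X''+3HX'=W(X),\qquad A''=-\epsilon TA,\label{eom}\\
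A'^2-\frac\epsilon3A^2E=k^2,\label{con}
\end{gather}
where
\[
H=\frac{A'}{A},\qquad W=\frac12V_X,\qquad T=\frac{2X'^2+V}{3},\qquad E=X'^2-V .
\]
The left side of (\ref{con}) is a first integral of (\ref{eom}). By a \emph{wall} we mean a solution on $0\le z\le z_h$, extended to $z<0$ by reflection, such that
\be
X(0)=A'(0)=0,\qquad A(0)=1,\qquad A(z_h)=X'(z_h)=0,
\ee
and $A>0$, $X'>0$, $X<1$ for $0\le z<z_h$. The surface $z=z_h$ is the horizon. Writing $p=X'(0)$ and evaluating (\ref{con}) at the two ends, we have
\be\label{kp}
k^2=\frac\epsilon3(1-p^2),\qquad k=-A'(z_h)=\epsilon\int_0^{z_h}TA\,dz .
\ee

The flat kink $X_0$ is defined by $X_0'=\sqrt{V(X_0)}$, $X_0(0)=0$. Its tail has the form $1-X_0\sim ce^{-mz}$ with $c>0$. We associate with it the quantities
\begin{gather}
B(z)=\int_0^zX_0'^2\,dz',\qquad q=B(\infty),\qquad
z_*=\frac32\int_0^\infty\Bigl(1-\frac{B^2}{q^2}\Bigr)dz,\\
\alpha=\frac{2m}{q},\qquad S=\frac{2m^2c^2}{3q}\,e^{-2mz_*}.\label{aS}
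\end{gather}
Its tension is $\sigma=4\eta^2q$, so the Israel condition predicts $k=q\epsilon$. The BCG scheme corrects this by solving (\ref{eom}) with formal series $X=\sum X_n\epsilon^n$, $A=\sum A_n\epsilon^n$, where $A_0=1$ and $X_n(0)=X_n(\infty)=A_n(0)=A_n'(0)=0$ for $n\ge1$. The result is a formal series
\be\label{series}
\sum_{n\ge1}k_n\epsilon^n,\qquad k_n=-A_n'(\infty).
\ee
The thin wall limit of \cite{gkm} sends $w\to0$ with $\epsilon/w$ fixed. Hence (\ref{series}) is also the expansion in the thickness at fixed tension.

\medskip\noindent{\bf Main result.} \emph{Walls exist for all sufficiently small $\epsilon>0$, and the following statements hold for every wall as $\epsilon\to0$.}
\begin{enumerate}
\item[(i)] \emph{The series (\ref{series}) is asymptotic to the exact rate $k$, with}
\be\label{k2}
k_1=q,\qquad k_2=-\frac12\int_0^\infty(q-B)(q+3B)\,dz .
\ee
\item[(ii)] \emph{It diverges for every $\epsilon\ne0$, and}
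\be\label{large}
k_n=-\frac S\pi\,\frac{(n-1)!}{\alpha^n}\left[1+O(1/n)\right],\qquad n\to\infty .
\ee
\item[(iii)] \emph{It is Borel summable in every direction except the positive real one. Its sums $k_\pm$ along directions just above and below that axis are complex conjugate, and}
\be\label{stokes}
\im k_+=-Se^{-\alpha/\epsilon}\left[1+O(\epsilon)\right],\qquad
k=\frac{k_++k_-}{2}+O\bigl(e^{-11\alpha/10\epsilon}\bigr).
\ee
\item[(iv)] \emph{If $N-\alpha/\epsilon$ stays bounded, then}
\be\label{trunc}
k-\sum_{n<N}k_n\epsilon^n=S\sqrt{\frac{2\epsilon}{\pi\alpha}}\;e^{-\alpha/\epsilon}\Bigl[N-\frac\alpha\epsilon-\frac23+o(1)\Bigr].
\ee
\end{enumerate}
Throughout, $C$ and the constants in $O(\cdot)$ are independent of $\epsilon$, of $z$ and of the wall. Uniqueness of the wall is not needed.

Existence follows from the familiar overshoot-undershoot argument \cite{col,js}, which we include for completeness. Let $\rho$ be the distance from the horizon. We solve (\ref{eom}) for $X$ and $r=A/k$ as functions of $\rho$, with $r=0$, $r_\rho=1$, $X=X_h\in(0,1)$ and $X_\rho=0$ at $\rho=0$. The integral form
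\[
X_\rho=r^{-3}\int_0^\rho r^3W,\qquad r_\rho=1-\epsilon\int_0^\rho Tr
\]
gives a solution depending continuously on $X_h$ and $\epsilon$. While $X$ and $r_\rho$ are positive we have $X_\rho<0$, $X_\rho^2\le V$ and $r_{\rho\rho}\le-\epsilon V(X_h)r/3$. Thus one of $X$, $r_\rho$ reaches zero at a finite $\rho$, and does so transversally. The sets of $X_h$ for which $X$, respectively $r_\rho$, vanishes strictly first are therefore open and disjoint.

For small $X_h$ and $\epsilon$, $r$ is close to $\rho$ and $X/X_h$ is close to $2J_1(\omega\rho)/\omega\rho$, where $\omega^2=-W_X(0)$. So $X$ vanishes first. If $X$ vanishes no later than $r_\rho$, then
\[
1\ge\epsilon\int Tr\,d\rho\ge\frac{2\sqrt2}{3}\,\epsilon\;r|_{X=1/2}\int_0^{1/2}\sqrt V\,dX
\]
whenever $X_h>1/2$. This is impossible for $X_h$ near $1$ at fixed $\epsilon$, because the solution then tends to $X=1$, $r=\rho$ on every bounded interval. Both sets are nonempty, so for some $X_h$ the two zeros coincide. This gives a wall.

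We now estimate an arbitrary wall. From here on we write
\be
u=1-X,\qquad \rho=z_h-z,\qquad \varrho=\frac{\rho}{z_h},\qquad \mu=\frac{3m}4,\qquad L=\frac{9}{10q\epsilon}.
\ee
Since $A$ is concave, $0\le-A'\le k$ and $0\le-H\le1/\rho$. Since $E'=-6HX'^2\ge0$ and $E(z_h)\le0$, we have $X'\le\sqrt V$. By (\ref{kp}), $k\le\sqrt{\epsilon/3}$. Hence $z_h\ge1/k\to\infty$, and $H\to0$ on bounded intervals.

It follows that $p\to1$. Indeed, if $p$ had a limit point in $(0,1)$, $X$ would approach an oscillating solution of $X''=W(X)$. If it had the limit point $0$, $X/p$ would approach $\omega^{-1}\sin\omega z$. Both contradict $X'>0$. Therefore $X\to X_0$ in $C^1$ on bounded intervals.

Choose $m_1\in(\mu,m)$. There is a fixed $z_1$ such that $-W(X)/u\ge m_1^2$ for $z\ge z_1$ and small $\epsilon$. There the positive function $\lambda=X'/u$ obeys
\[
\lambda'\le\lambda^2+3\lambda/\rho-m_1^2 .
\]
Fix $\rho_1$ so that $\gamma=m_1^2-\mu^2-3\mu/\rho_1>0$. Then $\lambda'\le-\gamma$ wherever $\lambda\le\mu$ and $\rho\ge\rho_1$. Integrating towards the core, we find $\lambda\ge\mu$ for $z_1\le z\le z_h-\rho_1-\mu/\gamma$. The two remaining intervals have bounded length, so
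\be\label{decay}
u(z')\le Cu(z)e^{-\mu(z'-z)}\quad(0\le z\le z'\le z_h),\qquad X'\le Cu\le Ce^{-\mu z}.
\ee

Dominated convergence in (\ref{kp}) now gives $k/\epsilon\to q$. Thus $z_h>L$, and on $[0,L]$ we have $A\ge1/20$ and $H=O(\epsilon)$. As $T\le V$ and $V$ is comparable to $u^2$, (\ref{decay}) gives
\[
k+A'=\epsilon\int_z^{z_h}TA\le C\epsilon V(X(z)).
\]
By (\ref{con}), $E=O(\epsilon V)$ on $[0,L]$. This means $X'=\sqrt V\,[1+O(\epsilon)]$, so that $X(z)=X_0(z+O(\epsilon z))$ and
\be\label{close}
|X-X_0|+|X'-X_0'|\le C\epsilon e^{-\mu z},\qquad X'\le Ce^{-mz}\qquad(0\le z\le L).
\ee

These bounds determine $k$ to second order. They imply $TA=X_0'^2+O(\epsilon e^{-\mu z})$ on all of $[0,z_h]$. Hence $A'=-\epsilon B+O(\epsilon^2)$ and $k+A'=\epsilon(q-B)+O(\epsilon^2e^{-\mu z})$, and (\ref{con}) yields
\[
E=-3\epsilon(q^2-B^2)+O(\epsilon^2e^{-\mu z})\qquad(0\le z\le L).
\]
We insert the identity $T=X'\sqrt V+E/6+(X'-\sqrt V)^2/2$ into (\ref{kp}) and integrate the first term by parts. The range $z>L$ is exponentially small, and we get
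\[
\frac k\epsilon=q-\epsilon\int_0^\infty\Bigl[B(q-B)+\frac12(q^2-B^2)\Bigr]dz+O(\epsilon^2).
\]
The coefficients are those written in (\ref{k2}).

For the horizon we use $(A+\rho A')'=-\epsilon\rho TA$. Integration from $z$ to $z_h$ gives
\be\label{omega}
\rho A\beta=\epsilon\int_z^{z_h}\rho TA\,dz',\qquad \beta\equiv H+\frac1\rho .
\ee
At $z=0$ this reads
\[
kz_h=1+\epsilon\int_0^{z_h}zTA\,dz=1+\epsilon\int_0^\infty(q-B)\,dz+O(\epsilon^2).
\]
Together with the expansion of $k$, it shows that
\be\label{zh}
z_h=\frac1{q\epsilon}+z_*+O(\epsilon).
\ee
Since $\rho A$ decreases and $\beta=[\ln(A/\rho)]'$, (\ref{omega}) also gives, up to the horizon,
\be\label{beta}
0\le\beta\le C\epsilon e^{-2\mu z},\qquad A=k\rho\,[1+O(\epsilon e^{-2\mu z})]=\varrho\,[1+O(\epsilon)].
\ee
Outside the core, then, the metric is that of a thin wall with the exact rate $k$, up to exponentially decaying terms.

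Finally we need the amplitude of the tail at $z=L$. Let $U=W_X(X_0)$. The equation $y''=Uy$ has the solutions $y_1=X_0'$ and $y_2=y_1\int_0^zy_1^{-2}$. They satisfy $y_1y_2'-y_1'y_2=1$, $y_2(0)=0$, $y_2'(0)=1$ and
\be\label{y12}
y_1=mc\,e^{-mz}\left[1+O(e^{-m\re z})\right],\qquad
y_2=\frac{e^{mz}}{2m^2c}\left[1+O(e^{-m\re z})\right],
\ee
with the corresponding estimates for the derivatives. Differentiating the scalar equation, we find that $y=A^{3/2}X'$ obeys
\[
y''=(U+Q)y,\qquad Q=W_X(X)-U-\tfrac32H'+\tfrac94H^2 .
\]
Since $H'=-\epsilon T-H^2$, we have $Q=O(\epsilon e^{-\mu z}+\epsilon^2)$ and $\int_0^L|Q|=O(\epsilon)$. The product $yy_2$ is bounded by (\ref{close}), so $yy_2'-y'y_2=p+O(\epsilon)=1+O(\epsilon)$ on $[0,L]$. At $z=L$ we have $y'/y=W/X'-\frac32H=-m+O(\epsilon)$ and $X'=mu\,[1+O(\epsilon)]$. Consequently
\be\label{tail}
u=c\,\varrho^{-3/2}e^{-mL}\,[1+O(\epsilon)],\qquad u'=-mu\,[1+O(\epsilon)]\qquad(z=L).
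\ee

\section{The thick wall at complex coupling}
For complex $\epsilon$ the zero of $A$ moves off the real axis. One can then ask for a solution of (\ref{eom}) that reaches the vacuum $X=1$ at infinity. In this section we construct it.

Near $X=1$ the kink equation has the form $u'=-mu\,[1+O(u)]$ with a holomorphic right side. Hence $1-X_0$ is a convergent power series in $e^{-mz}$ on a half plane $\re z\ge\ell$. We take $\ell\ge1$ so large that, on this half plane, $X_0'\ne0$ and $X_0$ stays in a compact subset of the domain of $V$.

Fix $\varphi_0<\pi/2$ and $\delta>0$. Consider sets $D=[0,\ell]\cup{\cal C}$, where ${\cal C}$ is a closed, convex, unbounded subset of the sector $|\arg(z-\ell)|\le\varphi_0$ that contains $\ell$. A single ray is allowed. The estimates (\ref{y12}) hold in this sector. We call $D$ \emph{admissible} for $\epsilon$ if
\be\label{adm}
|1-q\epsilon z|\ge\delta\,(1+|\epsilon z|)\qquad\text{for all }z\in D .
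\ee
Constants in this section may depend on $\varphi_0$ and $\delta$, but not on $D$.

We put $X=X_0+\xi$ with $\xi(0)=0$, where $\xi'$ is continuous on $D$ and holomorphic in its interior, and use the norm
\[
\|\xi\|=\sup_D e^{\mu\re z}\left(|\xi|+|\xi'|\right).
\]
Integrals from $0$ run along $[0,\ell]$ and then along a straight segment. Integrals to infinity end along a ray contained in ${\cal C}$, and by Cauchy's theorem the choice of ray does not matter. On all these paths $|dz|\le C\,d\re z$.

For small $\|\xi\|$ we have $T=O(e^{-2\mu\re z})$, and $T$ is Lipschitz in $\xi$ with the same weight. The equation
\be\label{volt}
A(z)=1-\epsilon\int_0^z(z-z')\,TA\,dz'
\ee
is a contraction, with constant $O(\epsilon)$, in the norm $\sup|A|/(1+|z|)$. Its solution has $A'=O(\epsilon)$. Substituting this back gives $A'=-\epsilon B+O\bigl(|\epsilon|(|\epsilon|+\|\xi\|)\bigr)$, and so
\[
A=1-q\epsilon z+O\bigl((|\epsilon|+\|\xi\|)(1+|\epsilon z|)\bigr).
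\]
On an admissible set, $|A|$ is therefore comparable to $1+|\epsilon z|$, and $H=O(\epsilon)$. By (\ref{volt}), a change $\xi_1-\xi_2$ alters $A'$ by $O(\epsilon\|\xi_1-\xi_2\|)$ and $A$ by $O(\epsilon z\|\xi_1-\xi_2\|)$. It thus alters $H$ by $O(\epsilon\|\xi_1-\xi_2\|)$.

The scalar equation is solved by a fixed point of
\begin{gather}
\xi\mapsto{\cal G}\bigl[-3HX'+W(X_0+\xi)-W(X_0)-U\xi\bigr],\label{fix}\\
{\cal G}[F](z)=-y_1(z)\int_0^zy_2F-y_2(z)\int_z^\infty y_1F .\nonumber
\end{gather}
Because $\mu<m$, (\ref{y12}) gives $\|{\cal G}[F]\|\le C\sup e^{\mu\re z}|F|$. On a ball $\|\xi\|\le r_0$, the map (\ref{fix}) is bounded by $C(|\epsilon|+\|\xi\|^2)$ and has Lipschitz constant $C(|\epsilon|+r_0)$. For small $r_0$ and $\epsilon$ it has a unique fixed point there, and $\|\xi\|=O(\epsilon)$. We define
\be\label{khat}
\hat k(\epsilon)=-A'(\infty)=\epsilon\int_0^\infty TA\,dz=q\epsilon+O(\epsilon^2).
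\ee
The first integral (\ref{con}) gives $\hat k^2=\frac\epsilon3(1-X'(0)^2)$, as in (\ref{kp}). The iterates converge uniformly, so $\hat k$ is holomorphic on any open set of small $\epsilon$ for which $D$ is admissible. By uniqueness, $\hat k$ is unchanged when $D$ is replaced by a smaller set of the same type.

Let ${\cal C}$ be the ray of direction $\varphi$. It is admissible for small $|\epsilon|$ when $\arg\epsilon+\varphi$ lies in a compact part of $(0,2\pi)$. If two directions satisfy this condition, so does the sector between them, and they give the same $\hat k$. Letting $\varphi$ range over $(-\pi/2,\pi/2)$, we obtain a single holomorphic function on
\be\label{sector}
-\frac\pi2<\arg\epsilon<\frac{5\pi}2 .
\ee
On each closed subsector it is defined for small $|\epsilon|$ and satisfies (\ref{khat}). For $\epsilon>0$ we write $k_+=\hat k(\epsilon)$ and $k_-=\hat k(e^{2\pi i}\epsilon)$. Complex conjugation of the equations shows that $k_-=\overline{k_+}$.

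It remains to connect $\hat k$ with the series (\ref{series}). At order $n$ of the BCG scheme, $A_n$ is found from lower orders by (\ref{volt}), and $X_n$ is then found by applying ${\cal G}$. By induction $A_n'$ is bounded, and $X_n,X_n'=O(e^{-\mu'z})$ for all $n\ge1$ and $\mu'<m$.

Take $\epsilon<0$ and $D=[0,\infty)$, and cut both series after order $N$. The solution $A$ of (\ref{volt}) for the truncated $X$ differs from the truncated $A$ by $O(\epsilon^{N+1}z)$, and their derivatives differ by $O(\epsilon^{N+1})$. Hence the truncated $X$ satisfies
\[
A\,(X''-W)+3A'X'=O(\epsilon^{N+1}e^{-\mu z}).
\]
As $A$ is bounded below, it is a fixed point of (\ref{fix}) up to an error $O(\epsilon^{N+1})$ in norm. The contraction property then gives
\be\label{neg}
\hat k(\epsilon)=\sum_{n\le N}k_n\epsilon^n+O(\epsilon^{N+1}),\qquad\arg\epsilon=\pi .
\ee

\section{Matching the wall to its exterior}
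We return to small $\epsilon>0$ and compare a wall $(X,A)$ with the complex solution $(X_+,A_+)$ that defines $k_+$. For the latter we choose
\[
{\cal C}=\{x+se^{i\pi/4}:\ \ell\le x\le L,\ s\ge0\}.
\]
Since $q\epsilon L=9/10$, this set is admissible with $\delta$ independent of $\epsilon$. Both solutions are now defined on $[0,L]$. Beyond $L$, the wall continues along the real axis to its horizon. The complex solution continues along the ray $\Gamma=\{L+se^{i\pi/4}:s\ge0\}$, which passes above the horizon. We put
\be
d=X_+'(0)-p,\qquad \Theta=e^{-2mz_h},\qquad\kappa=e^{-\alpha/10\epsilon}.
\ee
By (\ref{zh}), $\Theta=e^{-2mz_*}e^{-\alpha/\epsilon}[1+O(\epsilon)]$. Note also that $mL=9\alpha/20\epsilon$. Our aim is to compute $d$.

Consider first the interior $0\le z\le L$. Subtracting the two sets of equations, we have $X_+-X=d\,\psi$ and $H_+-H=d\,\chi$, where $(\psi,\chi)$ solves the linear system
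\be\label{lin}
\begin{split}
\psi''+3H\psi'-a\psi&=-3X_+'\chi,\\
\chi'+(H+H_+)\chi&=-\tfrac23\epsilon\left[(X'+X_+')\psi'+b\psi\right],
\end{split}
\ee
with $\psi(0)=\chi(0)=0$ and $\psi'(0)=1$. Here $a$ and $b$ are the averages of $W_X$ and $W$ over the segment from $X$ to $X_+$. By (\ref{close}) and section 3,
\be\label{coef}
a=U+O(\epsilon e^{-\mu z}),\qquad b,\ X_+'=O(e^{-\mu z}),\qquad H_+=O(\epsilon).
\ee

Let $M=\sup_{[0,L]}e^{-mz}(|\psi|+|\psi'|)$. As $\int_0^L|H+H_+|$ is bounded, the second equation in (\ref{lin}) gives $|\chi|\le C\epsilon Me^{(m-\mu)z}$. The function $v=A^{3/2}\psi$ satisfies $v''-Uv=F$ with
\[
F=\left(a-U+\tfrac32H'+\tfrac94H^2\right)v-3A^{3/2}X_+'\chi,\qquad\int_0^Le^{-mz}|F|\,dz\le C\epsilon M .
\]
Variation of constants reads
\[
v(z)=y_2(z)+\int_0^z\left[y_1(z')y_2(z)-y_2(z')y_1(z)\right]F(z')\,dz'.
\]
The kernel and its $z$ derivative are $O(e^{m(z-z')})$, so $|v-y_2|+|v'-y_2'|\le C\epsilon Me^{mz}$. It follows that
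\be\label{psib}
M\le C,\qquad|\chi|\le C\epsilon e^{(m-\mu)z},
\ee
and, using (\ref{beta}) and (\ref{y12}),
\be\label{psi}
\psi=\frac{\varrho^{-3/2}e^{mL}}{2m^2c}\,[1+O(\epsilon)],\qquad\psi'=m\psi\,[1+O(\epsilon)]\qquad(z=L).
\ee
The only properties of $a$, $b$, $X_+'$ and $H_+$ used here are the bounds (\ref{coef}).

In the exterior we compare both fields with solutions of the linear equation
\be
{\cal B}f\equiv f''-\frac3\rho f'-m^2f=0,
\ee
where $\rho=z_h-z$ always refers to the horizon of the real wall. For any such solution the Wronskian $\langle f,u\rangle=\varrho^3(fu'-f'u)$ obeys
\be\label{green}
\langle f,u\rangle'=\varrho^3f\,{\cal B}u .
\ee
The scalar equation gives ${\cal B}u=-3\beta u'+O(u^2)$. The same holds for $u_+=1-X_+$ with $\beta_+=H_++1/\rho$. We choose the real solutions
\be
f=\sqrt{2\pi m}\,z_h^{3/2}e^{-mz_h}\frac{I_1(m\rho)}\rho,\qquad
g=\sqrt{\frac{2m}\pi}\,z_h^{3/2}e^{mz_h}\frac{K_1(m\rho)}\rho .
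\ee

We need three standard facts about the modified Bessel functions \cite{dlmf}. These are $I_1(x)\sim e^x/\sqrt{2\pi x}$ for $x\to+\infty$, $K_1(x)\sim\sqrt{\pi/2x}\,e^{-x}$ for $|\arg x|\le\pi$, and
\be\label{conn}
K_1(xe^{i\pi})=-K_1(x)-i\pi I_1(x).
\ee
The two asymptotic forms have relative error $O(1/x)$ and may be differentiated. At $z=L$ they give $f=\varrho^{-3/2}e^{-mL}$, $f'=-mf$, $g=\varrho^{-3/2}e^{mL}$ and $g'=mg$, each up to a factor $1+O(\epsilon)$. By (\ref{tail}) and (\ref{psi}), at $z=L$,
\be\label{wr}
\langle g,u\rangle=-2mc\,[1+O(\epsilon)],\qquad
P\equiv\langle f,\psi\rangle=\frac{1+O(\epsilon)}{mc},\qquad
\langle g,\psi\rangle=O(e^{2mL}).
\ee

The solution $f$ is regular at the horizon, so $\langle f,u\rangle$ vanishes there. On $[L,z_h]$ we have $\varrho^3f\le Ce^{-mz}$, and ${\cal B}u=O(e^{-2\mu z})$ by (\ref{decay}) and (\ref{beta}). Integration of (\ref{green}) gives the junction condition for the wall,
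\be\label{jreal}
\langle f,u\rangle|_{z=L}=O\bigl(e^{-(m+2\mu)L}\bigr).
\ee

On $\Gamma$ we have $-3\pi/4<\arg\rho\le0$ and $|\rho|\ge1/C\epsilon$. By (\ref{conn}) the combination
\be\label{fplus}
f_+=f-i\Theta g
\ee
is proportional to $K_1(m\rho e^{i\pi})/\rho$, and $|f_+|+|f_+'|\le C|\varrho|^{-3/2}e^{-m\re z}$ on $\Gamma$. Hence $\langle f_+,u_+\rangle$ vanishes at infinity.

To bound $\beta_+$ we integrate $(\rho A_+\beta_+)'=-\epsilon\rho T_+A_+$ from $L$. On $\Gamma$, $|\rho A_+|$ is comparable to the increasing function $\epsilon^{-1}(1+|\epsilon z|)^2$. Moreover $\beta_+(L)=\beta(L)+d\,\chi(L)$. Thus (\ref{beta}) and (\ref{psib}) give
\[
|\beta_+|\le C\epsilon\left(e^{-2\mu L}+|d|\,e^{(m-\mu)L}\right)\qquad\text{on }\Gamma .
\]
Since $u_+,u_+'=O(e^{-\mu\re z})$, integration of (\ref{green}) along $\Gamma$ gives the junction condition for the complex solution,
\be\label{jcomp}
\langle f_+,u_+\rangle|_{z=L}=O\bigl(e^{-(m+2\mu)L}+|d|\,e^{-2\mu L}\bigr).
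\ee

We now combine the two conditions. At $z=L$, (\ref{fplus}) and $u_+=u-d\,\psi$ give
\[
\langle f_+,u_+\rangle=\langle f,u\rangle-dP-i\Theta\langle g,u\rangle+i\Theta d\,\langle g,\psi\rangle .
\]
Our choice of $\mu$ and $L$ ensures that
\[
e^{-(m+2\mu)L}=e^{-9\alpha/8\epsilon}=O(\kappa\Theta),\qquad e^{-2\mu L}\le\kappa,\qquad\Theta e^{2mL}=O(\kappa).
\]
Therefore $dP=-i\Theta\langle g,u\rangle+O(\kappa\Theta+\kappa|d|)$. By (\ref{wr}) this implies $d=O(\Theta)$ and
\be\label{d}
d=-i\Theta\,\frac{\langle g,u\rangle}P+O(\kappa\Theta).
\ee

The number $\langle g,u\rangle$ is real, and we claim that $\im P=O(\kappa)$. Since the wall is real, the imaginary parts of $a$, $b$, $X_+'$ and $H_+$ on $[0,L]$ are bounded by
\[
C|d|\,e^{mz}\le C\Theta e^{(m+\mu)L}e^{-\mu z}\le Ce^{-17\alpha/80\epsilon}e^{-\mu z}\le C\epsilon\kappa\,e^{-\mu z}.
\]
In (\ref{lin}) replace each of these four coefficients by its real part plus $\tau$ times its imaginary part. The bounds (\ref{coef}) persist for all complex $\tau$ with $|\tau|\le1/\kappa$. The resulting Wronskian $P(\tau)$ is therefore holomorphic and uniformly bounded on that disc. As $P(0)$ is real and $P(i)=P$, the claim follows from the Schwarz lemma.

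Equations (\ref{wr}) and (\ref{d}) now give $d=id_0\,[1+O(\kappa)]$, where $d_0=2m^2c^2\Theta\,[1+O(\epsilon)]$ is real. Subtracting the first integrals of the two solutions at $z=0$, we obtain
\[
k_+-k=-\frac{\epsilon\,(2p+d)}{3(k_++k)}\,d .
\]
Since $k_++k=2q\epsilon+O(\epsilon^2)$, this shows first that $k_+-k=O(\Theta)$, and then that
\[
k_+-k=-\frac{\epsilon p}{3k}\,id_0\,[1+O(\kappa)].
\]
Here $\epsilon p/3k$ is real and equals $[1+O(\epsilon)]/3q$. With the constants (\ref{aS}) we arrive at
\be\label{jump}
\im k_+=-Se^{-\alpha/\epsilon}\,[1+O(\epsilon)],\qquad\re k_+-k=O\bigl(e^{-11\alpha/10\epsilon}\bigr).
\ee

\section{From the thin wall series to the evolution of the thick wall}
We now translate (\ref{jump}) into statements about the series. The discontinuity
\be
J(\epsilon)=\frac{\hat k(\epsilon)-\hat k(e^{2\pi i}\epsilon)}{2i}\equiv-Se^{-s}j(s),\qquad s=\frac\alpha\epsilon,
\ee
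is holomorphic and bounded for small $\epsilon$ in each sector $|\arg\epsilon|\le\varphi<\pi/2$. On the real axis it equals $\im k_+$, so that $j(s)=1+O(1/s)$ there.

Take $\Lambda>\cot\varphi$. In the sector $0\le\arg s\le\varphi$, $|s|\ge s_0$, the function $s(j-1)e^{i\Lambda s}$ is of exponential type and is bounded on the boundary. By the Phragm\'en-Lindel\"of theorem it is bounded throughout. The lower sector is treated in the same way, and so
\be\label{PL}
|j(s)-1|\le Ce^{\Lambda|\im s|}/|s|,\qquad|\arg s|\le\varphi .
\ee
This has two consequences. First, $j'(s)=O(1/s)$ on the real axis, by Cauchy's estimate. Second, $J$ is $O(e^{-1/C|\epsilon|})$ on every closed subsector of $|\arg\epsilon|<\pi/2$, as one sees by taking $\varphi$ close to $\pi/2$ and $\Lambda$ close to $\cot\varphi$.

Apply Cauchy's formula to $\hat k$ on a small disc of radius $\epsilon_0$, cut along the positive axis. Expanding the Cauchy kernel to order $N$, we find for $|\epsilon|\le\epsilon_0/2$
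\begin{gather}
\hat k(\epsilon)-\sum_{n<N}\hat k_n\epsilon^n=\frac{\epsilon^N}\pi\int_0^{\epsilon_0}\frac{J(\zeta)\,d\zeta}{\zeta^N(\zeta-\epsilon)}+O\bigl(|\epsilon/\epsilon_0|^N\bigr),\label{rem}\\
\hat k_n=\frac1\pi\int_0^{\epsilon_0}\frac{J(\zeta)}{\zeta^{n+1}}\,d\zeta+O(\epsilon_0^{-n}).\label{disp}
\end{gather}
The $O$ terms come from the circle and are uniform in $N$ and $n$. Comparison with (\ref{neg}) shows that $\hat k_0=0$ and $\hat k_n=k_n$. Then (\ref{disp}) becomes
\[
k_n=-\frac S{\pi\alpha^n}\int_{\alpha/\epsilon_0}^\infty s^{n-1}e^{-s}\,[1+O(1/s)]\,ds+O(\epsilon_0^{-n}),
\]
which proves (ii).

The cut may equally be placed along any ray with $|\arg\zeta|<\pi/2$, since $J$ is exponentially small there. The coefficients do not change, again by (\ref{neg}). Estimating the integral in (\ref{rem}) for $\epsilon$ away from the cut, we obtain on every closed subsector of (\ref{sector})
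\be\label{gev}
\Bigl|\hat k(\epsilon)-\sum_{n<N}k_n\epsilon^n\Bigr|\le C^{N}N!\,|\epsilon|^N,\qquad N\ge1 .
\ee
On $\arg\epsilon=0$, this bound and (\ref{jump}) show that the series is asymptotic to $k$. With the second order expansion of section 2, this proves (i).

We next use Watson's theorem (see \cite{sokal}). It states that a holomorphic function obeying (\ref{gev}) in a sector of opening greater than $\pi$, bisected by the direction $\theta$, is the Borel sum of its series in that direction. That is, the Borel transform $\tilde k(\zeta)=\sum k_n\zeta^{n-1}/(n-1)!$ continues analytically along the ray $\arg\zeta=\theta$ with at most exponential growth, and
\be
\hat k(\epsilon)=\int_0^{\infty e^{i\theta}}e^{-\zeta/\epsilon}\,\tilde k(\zeta)\,d\zeta
\ee
for small $\epsilon$ with $|\arg\epsilon-\theta|<\pi/2$. By (\ref{sector}) the theorem applies to every $\theta\in(0,2\pi)$. Directions near $0$ and $2\pi$ give $k_+$ and $k_-$. The positive direction itself is excluded, because (\ref{large}) makes $\tilde k$ unbounded as $\zeta\uparrow\alpha$. Together with (\ref{jump}), this proves (iii).

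For (iv) we let $\epsilon$ approach the positive axis in (\ref{rem}) and take the real part. With $n_*=\alpha/\epsilon$ and $N=n_*+\nu$, the integral becomes the principal value
\be\label{pv}
\frac S\pi\,e^{-n_*}\;{\rm PV}\!\int_{\alpha/\epsilon_0-n_*}^\infty\frac{\Phi(x)}x\,dx,\qquad
\Phi(x)=\Bigl(1+\frac x{n_*}\Bigr)^{N-1}e^{-x}\,j(n_*+x).
\ee
This is a terminant integral of the kind studied by Dingle \cite{dingle}. The logarithm of $\Phi/j$ is concave, and the range $|x|>n_*^{3/5}$ contributes less than any power of $1/n_*$ to the integral.

In the remaining range, the even part of this logarithm is $-x^2/2n_*+o(1)$. Its odd part is
\[
\frac{(\nu-1)x}{n_*}+\frac{x^3}{3n_*^2}+O\Bigl(\frac{|x|^3}{n_*^3}+\frac{|x|^5}{n_*^4}\Bigr),
\]
which tends to zero uniformly. Also $j(n_*+x)-j(n_*-x)=O(\min(1,|x|)/n_*)$, and this difference contributes only $O(n_*^{-1}\ln n_*)$. Pairing $x$ with $-x$, we find that the principal value equals
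\[
2\int_0^\infty e^{-x^2/2n_*}\Bigl(\frac{\nu-1}{n_*}+\frac{x^2}{3n_*^2}\Bigr)dx+o(n_*^{-1/2})
=\sqrt{\frac{2\pi}{n_*}}\,\Bigl[\nu-\frac23+o(1)\Bigr].
\]
The circle term in (\ref{rem}) and the difference $\re k_+-k$ are negligible in comparison. This gives (\ref{trunc}) and completes the proof.

No other truncation order improves on this scale in general. Indeed, (\ref{large}) and Stirling's formula give $|k_N|\epsilon^N\ge C^{-1}\sqrt\epsilon\,e^{-\alpha/\epsilon}$ for all large $N$ and small $\epsilon$. Of two consecutive truncations, at least one is therefore in error by half this amount.

We can now describe the evolution of the wall. As shown in \cite{gkm}, the radius of the core at proper time $\tau_0$ is $R=k^{-1}e^{k\tau_0}$, which is the motion of a thin wall of tension $\tilde\sigma=k/2\pi G$. Our result determines this tension for the exact solution:
\be
\frac{\tilde\sigma}\sigma=\frac1{q\epsilon}\,\re\int_0^{\infty e^{i\theta}}e^{-\zeta/\epsilon}\,\tilde k(\zeta)\,d\zeta+O\bigl(\epsilon^{-1}e^{-11\alpha/10\epsilon}\bigr),\qquad0<\theta<\frac\pi2 .
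\ee
Since $0\le B<q$, the first correction $k_2$ is negative for every potential, in agreement with the slowing found in \cite{gar}. By (\ref{large}), all corrections of sufficiently high order are negative too.

For the $\lambda\phi^4$ theory, $V=(1-X^2)^2$ and $X_0=\tanh z$. Thus $m=c=2$, $q=2/3$ and $B=X_0-X_0^3/3$, and
\[
z_*=\frac38\int_0^1(1-X^2)(4-X^2)\,dX=\frac{19}{20}.
\]
Hence $\alpha=6$ and $S=16e^{-19/5}$, and we obtain
\begin{gather}
k=\frac23\epsilon-\Bigl(\frac8{15}-\frac49\ln2\Bigr)\epsilon^2+O(\epsilon^3),\qquad z_h=\frac3{2\epsilon}+\frac{19}{20}+O(\epsilon),\\
k_n=-\frac{16}\pi\,e^{-19/5}\,\frac{(n-1)!}{6^n}\,[1+O(1/n)].
\end{gather}
For the sine-Gordon potential $V=\cos^2(\pi X/2)$ one has $X_0'={\rm sech}(\pi z/2)$. Then $m=\pi/2$, $c=4/\pi$, $q=2/\pi$ and $z_*=3/\pi$, so that
\be
k_n=-\frac43\,e^{-3}\,(n-1)!\,\Bigl(\frac2{\pi^2}\Bigr)^{n}[1+O(1/n)].
\ee

\section{Conclusion}
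We have extended the thin wall limit of the gravitating planar wall to all orders in the thickness and beyond them. The Israel rate is the first term of a series that is asymptotic to the exact rate. This series diverges for every potential in the class considered, and its large orders are fixed by four numbers $m$, $c$, $q$ and $z_*$ of the flat kink. Truncation near order $\alpha/\epsilon$ leaves the error (\ref{trunc}), while averaging the lateral Borel sums reduces the error by a further exponential factor.

The divergence comes from the horizon. Each perturbative order is computed as though the field reached its vacuum at infinity, whereas the exact field must be regular at $z_h$. By (\ref{fplus}), the two conditions differ by the factor $e^{-2mz_h}$ that the massive tail acquires in going to the horizon and back. This factor sets both the growth of the coefficients and the accuracy of truncation.

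Our results concern reflection symmetric planar walls at weak coupling. We do not claim that the exponent $11/10$ in (\ref{stokes}) is optimal. The determination of the next exponential correction, and the corresponding problem for collapsing walls, are left open.

\end{document}
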